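\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{assumption}{Assumption}
\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\x{{\bf x}}

\begin{document}
\title{Sharp Sample Size Conditions for the Lasso with Dependent and Heavy-Tailed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For time series covariates with finitely many moments, existing Lasso theory needs a sample size $n$ of order at least $s^2$, where $s$ is the sparsity. We determine the correct requirement up to logarithmic factors. Suppose the covariates have $\gamma>2$ moments, are approximated by functions of the last $m$ innovations at rate $m^{-a}$, and have a maximum norm of size $H$. Then the Lasso is consistent once $n$ exceeds
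\[
H s^{\gamma/(\gamma-2)}+(H^2s)^{1/(2a)}
\]
by a polylogarithmic factor. Below this threshold there are well-conditioned designs on which it fails for every tuning parameter. The error bounds of Han and Tsay (2017) therefore hold in a polynomially larger range of sparsities and dimensions. For light tails and $a\ge1/2$, a sample size nearly linear in $s$ suffices. The main tool is a restricted strong convexity inequality that needs no mixing, small-ball or moment-equivalence condition and allows long memory.

\medskip\noindent
MSC2020 Subject Classification: Primary 62J07; Secondary 62M10, 60B20.
\end{abstract}

\section{Introduction}

Sparse regressions are often fitted to time series with more candidate predictors than observations. The model is
\[
y_i=\x_i^T\beta+e_i,\qquad 1\le i\le n,
\]
with $\x_i,\beta\in\mathbb R^p$, or $Y=X\beta+e$ in matrix notation. A Lasso solution is any
\begin{equation}\label{lasso}
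\hat\beta\in\arg\min_b\Big(\frac1{2n}|Y-Xb|_2^2+\lambda|b|_1\Big),\qquad\lambda>0.
\end{equation}
Put $\hat\Sigma=X^TX/n$ and $\Sigma=\E\x_i\x_i^T$. The standard analysis (Bickel et al., 2009; Negahban et al., 2012) rests on a bound for $|X^Te|_\infty$ and on restricted strong convexity:
\begin{equation}\label{rsc}
u^T\hat\Sigma u\ge\tfrac12u^T\Sigma u-\omega|u|_1^2\qquad\text{for all }u\in\mathbb R^p.
\end{equation}
The tolerance $\omega$ limits the number $s$ of nonzero coefficients to order $1/\omega$.

Han and Tsay (2017) studied the Lasso for covariates with $\gamma>4$ moments whose functional dependence decays polynomially with exponent $\alpha_X$. In terms of the norms $M_X\le H_X$ recalled in Section 2, their main theorem has the tolerance
\begin{equation}\label{HT}
\omega_{\rm HT}=M_X^2\sqrt{\log p/n}+H_X^2(\log p)^{3/2}\,n^{-\min(1-2/\gamma,\ 1/2+\alpha_X)}.
\end{equation}
The first term forces $n\gtrsim s^2\log p$. Their Remark 2 raises the possibility of replacing this term of the sample size by $s\log p$, and leaves it open. The restriction $s\lesssim\sqrt n$ is inherent in entrywise bounds on $\hat\Sigma-\Sigma$, which are also used by Babii et al.\ (2022), Masini et al.\ (2022) and Adamek et al.\ (2023). Larger sparsities are reached by Basu and Michailidis (2015) for Gaussian processes. They are also reached by Wong et al.\ (2020) and Xu et al.\ (2024), whose non-Gaussian results assume sub-Weibull tails in every direction and exponential-type decay of the dependence.

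More is known for independent rows. The method of Rudelson and Vershynin (2008) and Rudelson and Zhou (2013), applied with the envelope $n^{1/\gamma}H_X$, gives the tolerance $H_X^2n^{2/\gamma-1}$ up to logarithms. Oliveira (2016) and Lecu\'e and Mendelson (2017) obtain sample sizes of order $s\log p$ under moment-equivalence or small-ball conditions on linear combinations of the covariates. We impose no such condition.

The goal of this paper is to find the best tolerance under polynomial moments and polynomially decaying dependence. With the constants $M\le H$ and the exponent $a$ of Assumption \ref{A1} below, it is, up to logarithms,
\begin{equation}\label{omega}
\omega_*=\omega_*(M,H,a)=M^{1+2/\gamma}(H/n)^{1-2/\gamma}+H^2n^{-2a}.
\end{equation}
Compared with \eqref{HT}, the term of order $n^{-1/2}$ is gone. In the heavy-tail term the power of $H$ drops from $2$ to $1-2/\gamma$, which appears to be new even for independent rows. Neither term of \eqref{omega} can be reduced.

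Section 2 describes the dependence conditions. Section 3 gives the tolerance bound and the resulting rates. Section 4 shows that $s\omega_*\approx1$ is the threshold for consistency. All proofs are in the Supplementary Material at the end.

We write $|v|_q$ for vector norms, $|A|_\infty$ for the largest absolute entry of a matrix, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. The letters $C,c$ denote positive constants, which are absolute unless a dependence is indicated. Throughout, $n,p\ge3$ and
\[
\Lambda=(\log n)^{10}\{\log(np)\}^2.
\]

\section{High-Dimensional Time Series}

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d., and let $\x_i=g(\ldots,\varepsilon_{i-1},\varepsilon_i)$ and $e_i=g_e(\ldots,\varepsilon_{i-1},\varepsilon_i)$. A star indicates that $\varepsilon_0$ is replaced by an independent copy. The functional dependence measures of Wu (2005) and Zhang and Wu (2017) are
\[
\delta_{k,j}=\|x_{kj}-x_{kj}^*\|_\gamma,\qquad
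\delta_{k,\infty}=\||\x_k-\x_k^*|_\infty\|_\gamma,\qquad
\delta_{k,e}=\|e_k-e_k^*\|_q.
\]
Han and Tsay state their results through the dependence-adjusted norms
\[
M_X=\max_j\sup_{m\ge0}(m+1)^{\alpha_X}\sum_{k\ge m}\delta_{k,j},\qquad
H_X=\sup_{m\ge0}(m+1)^{\alpha_X}\sum_{k\ge m}\delta_{k,\infty},
\]
and $M_e=\sup_{m\ge0}(m+1)^{\alpha_e}\sum_{k\ge m}\delta_{k,e}$.

We use a weaker condition, of near-epoch type. Set $\x_i^{(0)}=0$ and $\x_i^{(m)}=\E(\x_i\mid\varepsilon_{i-m+1},\ldots,\varepsilon_i)$ for $m\ge1$. Define $e_i^{(m)}$ in the same way.

\begin{assumption}\label{A1}
There are $\gamma>2$, $a>0$ and $0<M\le H$ such that, for all $m\ge0$,
\[
\max_j\|x_{0j}-x_{0j}^{(m)}\|_\gamma\le M(m+1)^{-a},\qquad
\||\x_0-\x_0^{(m)}|_\infty\|_\gamma\le H(m+1)^{-a}.
\]
\end{assumption}

The first inequality always implies the second with $H=p^{1/\gamma}M$.

\begin{proposition}\label{P1}
Let $\E\x_i=0$.

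(i) Assumption \ref{A1} holds with $(M,H,a)=(M_X,H_X,\alpha_X)$ whenever these norms are finite.

(ii) Suppose $\max_j\delta_{k,j}\le M_0(k+1)^{-\vartheta}$ and $\delta_{k,\infty}\le H_0(k+1)^{-\vartheta}$ for all $k$, where $\vartheta>1/2$ and $M_0\le H_0$. Then Assumption \ref{A1} holds with $a=\vartheta-1/2$, $M=C_\vartheta\gamma M_0$ and $H=C_\vartheta\gamma\sqrt{\log p}\,H_0$.
\end{proposition}

For $\vartheta>1$, the decay in (ii) corresponds to $\alpha_X=\vartheta-1$, so that $a=\alpha_X+1/2$. Part (ii) also covers $\vartheta\le1$, where $M_X$ may be infinite.

\begin{exmp}\label{E1}
Let $\x_i=\sum_{l\ge0}A_l\varepsilon_{i-l}$, where the coordinates of the innovations are i.i.d., centred and have a finite $\gamma$th moment. Suppose the rows of $A_l$ have Euclidean norm $O((l+1)^{-\vartheta})$, uniformly, with $\vartheta>1/2$. Burkholder's inequality gives Assumption \ref{A1} with $a=\vartheta-1/2$, $M\asymp1$ and $H\asymp p^{1/\gamma}$. This includes the long-memory range $1/2<\vartheta<1$.
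\end{exmp}

\section{Convergence Rate of the Lasso Estimator}

Our main result is the following form of \eqref{rsc}. The matrix $\Sigma$ may be singular, and $\x_i$ need not be centred.

\begin{theorem}\label{T1}
There is an absolute constant $C_0$ with the following property. Let Assumption \ref{A1} hold, and let $0<\eta<1$ and $t\ge1$. With probability at least $1-2t^{-\gamma}-3(np)^{-2}$,
\[
u^T\hat\Sigma u\ge(1-\eta)\,u^T\Sigma u-C_0\eta^{-3}t^2\Lambda\,\omega_*\,|u|_1^2\qquad\text{for all }u\in\mathbb R^p.
\]
\end{theorem}

For the Lasso we use weak sparsity, with the convention $0^0=0$.

\begin{assumption}\label{A2}
For some $0\le\theta<1$, we have $\sum_{j}|\beta_j|^\theta\le K_\theta$.
\end{assumption}

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold, let $\lambda_{\min}(\Sigma)\ge\kappa>0$, and put $\omega=8C_0t^2\Lambda\omega_*$ with $t\ge1$. With probability at least $1-2t^{-\gamma}-3(np)^{-2}$, for every $\lambda\ge2|X^Te|_\infty/n$ such that
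\begin{equation}\label{size}
128\,K_\theta\,\omega\,(\lambda/\kappa)^{-\theta}\le\kappa,
\end{equation}
every Lasso solution satisfies
\begin{equation}\label{rates}
\begin{gathered}
|\hat\beta-\beta|_2\le17\sqrt{K_\theta}\,(\lambda/\kappa)^{1-\theta/2},\qquad
|\hat\beta-\beta|_1\le72K_\theta(\lambda/\kappa)^{1-\theta},\\
|X(\hat\beta-\beta)|_2^2/n\le72\kappa K_\theta(\lambda/\kappa)^{2-\theta}.
\end{gathered}
\end{equation}
\end{theorem}

The next theorem has the hypotheses, tuning parameter, rates and probability of Theorem 1 of Han and Tsay, with a new tolerance in place of $\omega_{\rm HT}$. We make explicit the centring, the orthogonality and the normalization \eqref{lasso} that their statement presupposes. One boundary value of $\alpha$ is omitted because the inequality we quote for $X^Te$ omits it.

\begin{theorem}\label{T3}
Let $\x_i$ and $e_i$ be centred, with $\E\x_ie_i=0$ and $\lambda_{\min}(\Sigma)\ge\kappa>0$, and let Assumption \ref{A2} hold. Let $M_X,H_X,M_e$ be finite, where $\gamma>4$, $\tau=q\gamma/(q+\gamma)>2$ and $0<\alpha=\min(\alpha_X,\alpha_e)\ne1/2-1/\tau$. Put
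\[
\bar\alpha=\min\Big(\alpha_X,\frac12-\frac1\gamma\Big),\qquad
b=\frac12+\frac{\bar\alpha(\gamma-4)}{2(\gamma-2-\bar\alpha\gamma)}>\frac12,
\]
\[
\omega=C_1\Lambda\log p\cdot\min\big\{\omega_*(M_X,H_X,\alpha_X),\ H_X^2n^{-b}\big\}.
\]
If $\lambda$ satisfies \eqref{size} and
\begin{equation}\label{lambda}
\lambda\ge C_1M_e\Big\{M_X\sqrt{\log p/n}+H_X(\log p)^{3/2}n^{-\min(1-1/\tau,\ 1/2+\alpha)}\Big\},
\end{equation}
then \eqref{rates} holds with probability at least $1-C_2\{(\log p)^{-\gamma/2}+p^{-1}+(\log p)^{-\tau}\}$. The constants $C_1,C_2$ depend only on $\gamma,q,\alpha_X,\alpha_e$.
\end{theorem}

\begin{rmk}
If $\alpha_X\ge1/2-1/\gamma$, then $b=1-2/\gamma$. Up to logarithms, the first term of \eqref{HT} can then be deleted, which answers the question of Han and Tsay in this range. Under the decay in Proposition \ref{P1}(ii), Theorem \ref{T2} gives the same conclusion for every $\alpha_X>0$, with $H_0$ in place of $H_X$. In all cases $b>1/2$. So when $H_X\asymp\kappa\asymp1$, a sample size $s^{1/b}\ll s^2$ suffices, up to logarithms, for every $\gamma>4$ and $\alpha_X>0$.
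\end{rmk}

\begin{rmk}\label{light}
Because $C_0$ does not depend on $\gamma$, light tails are covered as well. Suppose the first inequality of Assumption \ref{A1} holds for every $\gamma$, with $a=1/2$ and $M=O(\gamma^\nu)$. Taking $\gamma=2\log(np)$ and $H=2M$ gives $\omega_*=O(\{\log(np)\}^{2\nu}/n)$. For $\lambda\gtrsim n^{-1/2}$ and $\kappa\asymp1$, condition \eqref{size} then follows from $K_\theta n^{-(1-\theta/2)}\lesssim1$, up to logarithms. This is the condition for i.i.d.\ sub-Gaussian designs.
\end{rmk}

\begin{rmk}
Under exact sparsity ($\theta=0$, $K_0=s$) and $M\asymp\kappa\asymp1$, the required sample sizes compare as follows, with logarithms omitted.
\begin{center}
\begin{tabular}{lll}\hline
Design & Han and Tsay & Theorem \ref{T2}\\\hline
$H\asymp1$, $a\ge1/2-1/\gamma$ & $s^2$ & $s^{\gamma/(\gamma-2)}$\\
$H\asymp p^{1/\gamma}$, $a\ge1$ & $s^2+s^{\gamma/(\gamma-2)}p^{2/(\gamma-2)}$ & $s^{\gamma/(\gamma-2)}p^{1/\gamma}$\\
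light tails as in Remark \ref{light} & $s^2$ & $s$\\
$2<\gamma\le4$, or long memory & not covered & $Hs^{\gamma/(\gamma-2)}+(H^2s)^{1/(2a)}$\\\hline
\end{tabular}
\end{center}
Our logarithmic factors are larger than theirs and have not been optimized. The bounds \eqref{rates} follow from any valid tolerance, so the smaller one can always be used.
\end{rmk}

\begin{exmp}
In Example \ref{E1} take $\gamma=8$, $\vartheta\ge3/2$, $p=n^2$ and $\kappa\asymp1$, with i.i.d.\ centred errors that have eight moments and are independent of the covariates. Ignoring logarithms, \eqref{lambda} allows $\lambda\asymp n^{-1/2}$, which gives the rate $\sqrt{s/n}$. The tolerance \eqref{HT} yields this rate for $s\lesssim n^{1/4}$. Theorem \ref{T2} yields it for $s\lesssim n^{9/16}$.
\end{exmp}

\section{Threshold for Estimation Consistency}

In this section $\beta$ has at most $s\ge1$ nonzero entries. For $D\ge1$ write
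\[
\omega_D=\omega_*(1,D,a)=(D/n)^{1-2/\gamma}+D^2n^{-2a}.
\]
When $H$ is large, $|X^Te|_\infty/n$ can be so large that \eqref{rates} is uninformative even though \eqref{size} holds. A smaller tuning parameter then still gives consistency.

\begin{theorem}\label{T4}
Fix $\gamma,q>2$ and $a,a_e,c_0>0$, and let everything else vary with $n$. Suppose Assumption \ref{A1} holds with $M=c_0$ and $H=c_0D$. Suppose also that $\lambda_{\min}(\Sigma)\ge1/c_0$, $\E\x_ie_i=0$ and $\|e_0-e_0^{(m)}\|_q\le c_0(m+1)^{-a_e}$ for all $m\ge0$. If
\[
\Lambda\omega_D/\lambda^2\to0\qquad\text{and}\qquad s\lambda^2\to0,
\]
then $|\hat\beta-\beta|_2\to0$ in probability. Such a $\lambda$ exists whenever $s\Lambda\omega_D\to0$.
\end{theorem}

The converse holds without the factor $\Lambda$.

\begin{theorem}\label{T5}
Let $\gamma>2$, $a>0$ and $0<\epsilon<1$, and suppose $s\omega_D\ge12/\epsilon$. There is a centred process with $\lambda_{\min}(\Sigma)\ge1$ that satisfies Assumption \ref{A1} with
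\[
M=C_3,\qquad H=C_3D,\qquad p\le s+C_3(n^3+nD^\gamma),\qquad C_3=C_3(\gamma,a,\epsilon),
\]
and has the following property. Let $\beta_j=s^{-1/2}1\{j\le s\}$. With probability at least $1-\epsilon$, for all $e\in\mathbb R^n$ and all $\lambda>0$, every Lasso solution has $|\hat\beta-\beta|_2\ge1/2$.

If $s(D/n)^{1-2/\gamma}\ge6/\epsilon$, the rows can be taken i.i.d., with $\P(X\beta=0)\ge1-ns^{-\gamma/(\gamma-2)}$.
\end{theorem}

\begin{rmk}
The last statement shows that no estimator at all can work when $n\ll s^{\gamma/(\gamma-2)}$, since $\beta$ cannot then be distinguished from $0$. The use of rare large entries to defeat $\ell_1$ minimization is due to Lecu\'e and Mendelson (2017). Fu et al.\ (2026) give related constructions for independent rows and general cones.
\end{rmk}

\begin{rmk}
Up to logarithms, the threshold is thus exact for every $(\gamma,a,H)$ in Assumption \ref{A1}. The i.i.d.\ design has $M_X\lesssim1$ and $H_X\lesssim D$ for every $\alpha_X$. Hence the tolerance in Theorem \ref{T3} is also optimal within the class of Han and Tsay when $\alpha_X\ge1$, and when $\alpha_X\ge1/2-1/\gamma$ and $H_X\asymp M_X$. We do not claim optimality for the remaining parameters of that smaller class.
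\end{rmk}

\appendix
\section*{Supplementary Material}

\section{Lemmas}

We use symmetrization, Hoeffding's inequality and the following four published results.

\begin{itemize}
\item[(R1)] (Boucheron et al., 2013, Theorem 6.10.) If $f$ is convex and $v$-Lipschitz for the Euclidean norm, and $\sigma$ is a vector of independent random signs, then $\P\{f(\sigma)>\E f(\sigma)+z\}\le e^{-z^2/(8v^2)}$ for $z>0$.

\item[(R2)] (Pinelis, 1994, Theorem 4.1, applied in $\ell_k$ with $k=\max(2,\log N)$.) For martingale differences $d_i\in\mathbb R^N$ and $q\ge2$,
\[
\Big\|\big|\textstyle\sum_id_i\big|_\infty\Big\|_q\le Cq\sqrt{\log(2N)}\,\big(\sum_i\||d_i|_\infty\|_q^2\big)^{1/2}.
\]

\item[(R3)] (Zhang and Wu, 2017, Theorem 6.2.) Let $\xi_i\in\mathbb R^p$ be a centred process as in Section 2. Let $M_\xi,H_\xi$ be its dependence-adjusted norms with moment $\tau>2$ and exponent $0<\alpha\ne1/2-1/\tau$. Put $h=H_\xi n^{\max(1/\tau,1/2-\alpha)}\sqrt{\log p}$. For $z\ge C(M_\xi\sqrt{n\log p}+h\log p)$,
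\[
\P\big(|\textstyle\sum_{i\le n}\xi_i|_\infty\ge z\big)\le C(h/z)^\tau+C\exp\{-cz^2/(nM_\xi^2)\},
\]
where $C,c$ depend on $\tau$ and $\alpha$.

\item[(R4)] (Wendel, 1962.) The convex hull of $N$ i.i.d.\ points with a symmetric density on $\mathbb R^n$ misses the origin with probability $\P\{\mathrm{Bin}(N-1,1/2)\le n-1\}$.
\end{itemize}

Put $\ell=\log n$, $L=\log(np)$ and $G=\ell^{3/2}L^{1/2}$. For $r>0$ let
\[
K=\{u\in\mathbb R^p:\ |u|_1\le1,\ u^T\Sigma u\le r^2\}.
\]
For $w\in\mathbb R^n$, $I\subseteq\{1,\ldots,n\}$ and an $n\times p$ matrix $P$, write
\[
|w|_I=\Big(\sum_{i\in I}w_i^2\Big)^{1/2},\qquad[P]_I=\sup_{u\in K}|Pu|_I,\qquad[P]=\sup_{u\in K}|Pu|_2.
\]

The following lemma is the key step. For singleton blocks and $P=Q$ it is essentially the inequality of Rudelson and Vershynin (2008), and we borrow their use of Maurey's empirical method. The point of the general case is that $|Q|_\infty$ does not appear. We chain in $P$ only, and treat $Q$ through the geometry of $K$.

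\begin{lemma}\label{L1}
Let $P,Q$ be deterministic $n\times p$ matrices. Let $\mathcal B$ be a family of disjoint subsets of $\{1,\ldots,n\}$, each with at most $m$ elements, and let $\sigma_B$ be independent random signs. Then
\[
\Big\|\sup_{u,v\in K}\Big|\sum_{B\in\mathcal B}\sigma_B\sum_{i\in B}(Pu)_i(Qv)_i\Big|\Big\|_L
\le CG\Big\{\sqrt m\,|P|_\infty[Q]+[P]\max_{B\in\mathcal B}[Q]_B\Big\}.
\]
\end{lemma}

\begin{proof}
Define the random seminorm $N(w)=\sup_{v\in K}\sum_B\sigma_B\sum_{i\in B}w_i(Qv)_i$ on $\mathbb R^n$. We must bound $\sup_{w\in PK}N(w)$.

Fix $w$, and define $z_B\in\mathbb R^p$ by $z_B^Tv=\sum_{i\in B}w_i(Qv)_i$. Then
\[
|z_B^Tv|\le|w|_B[Q]_B\max(|v|_1,\ |\Sigma^{1/2}v|_2/r)\qquad\text{for all }v.
\]
By the Hahn--Banach theorem, $z_B=z_B'+\Sigma^{1/2}z_B''/r$ with $|z_B'|_\infty+|z_B''|_2\le|w|_B[Q]_B$. Consequently,
\begin{equation}\label{mean}
\E N(w)\le\E\Big|\sum_B\sigma_Bz_B'\Big|_\infty+\E\Big|\sum_B\sigma_Bz_B''\Big|_2
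\le\big(\sqrt{2\log(2p)}+1\big)\,|w|_2\max_B[Q]_B.
\end{equation}
As a function of the signs, $N(w)$ is convex. Its Lipschitz constant is at most
\[
\sup_{v\in K}\Big\{\sum_B(z_B^Tv)^2\Big\}^{1/2}\le\sqrt m\,|w|_\infty[Q].
\]
By (R1), a union bound and \eqref{mean}, every finite $W\subset\mathbb R^n$ satisfies
\begin{equation}\label{finite}
\big\|\max_{W}N(w)\big\|_L\le C\sqrt L\,\max_W|w|_2\,\max_B[Q]_B+C\sqrt{m(L+\log|W|)}\,\max_W|w|_\infty\,[Q].
\end{equation}

Each $u\in K$ is the mean of a random vector whose values are $0$ or signed coordinate vectors. Let $\bar u$ be the average of $k$ independent copies, where $k=\lceil C4^j\ell\rceil$. By Hoeffding's inequality, $|P\bar u-Pu|_\infty\le2^{-j-1}|P|_\infty$ with positive probability. There are at most $(2p+1)^k$ such averages. Hence, for $j\ge1$, there is a $2^{-j}|P|_\infty$-net $\mathcal N_j\subset PK$ in the maximum norm with $\log|\mathcal N_j|\le C4^j\ell L$. Set $\mathcal N_0=\{0\}$ and $j_0=\lceil\log_2n\rceil$.

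For $w\in PK$ let $\pi_jw$ be a nearest point of $\mathcal N_j$. The increments $\pi_jw-\pi_{j-1}w$ take at most $\exp(C4^j\ell L)$ values. They have Euclidean norm at most $2[P]$ and maximum norm at most $3\cdot2^{-j}|P|_\infty$. By \eqref{finite}, level $j$ contributes at most
\[
C\sqrt L\,[P]\max_B[Q]_B+C\sqrt{m\ell L}\,|P|_\infty[Q].
\]
Finally, $N(w-\pi_{j_0}w)\le|w-\pi_{j_0}w|_2[Q]\le|P|_\infty[Q]$. Summing over the $j_0\le C\ell$ levels proves the lemma.
\end{proof}

The second lemma is the standard deterministic argument; see Negahban et al.\ (2012).

\begin{lemma}\label{L2}
Suppose Assumption \ref{A2}, \eqref{rsc} and \eqref{size} hold, $\lambda_{\min}(\Sigma)\ge\kappa$ and $\lambda\ge2|X^Te|_\infty/n$. Then \eqref{rates} holds.
\end{lemma}

\begin{proof}
Put $\Delta=\hat\beta-\beta$, $\mu=\lambda/\kappa$, $k=K_\theta\mu^{-\theta}$ and $S=\{j:|\beta_j|>\mu\}$. Then $|S|\le k$ and $|\beta_{S^c}|_1\le k\mu$. Comparing the objective at $\hat\beta$ and at $\beta$ gives
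\begin{equation}\label{basic}
\Delta^T\hat\Sigma\Delta+\lambda|\Delta|_1\le4\lambda(|\Delta_S|_1+|\beta_{S^c}|_1)\le4\lambda(\sqrt k|\Delta|_2+k\mu).
\end{equation}
With \eqref{size}, this yields $\omega|\Delta|_1^2\le(\kappa/4)(|\Delta|_2^2+k\mu^2)$. Combining \eqref{rsc} and \eqref{basic}, we get $|\Delta|_2^2\le16\mu\sqrt k|\Delta|_2+17k\mu^2$. Thus $|\Delta|_2\le17\mu\sqrt k$. The other two bounds follow from \eqref{basic}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By scaling, take $M=1$, and put $\rho=\sqrt{\omega_*}$. Since $u^T\Sigma u\le|u|_1^2$, we may assume $\rho\le1$, so that $1\le H\le n$. For a number $A\ge1$ to be chosen at the end, set
\[
r=A^2t\,\ell^2G^2\rho,\qquad T=\rho\sqrt{n/H},\qquad U_m=\max(\rho\sqrt m,\ T).
\]
We use the set $K$ with this radius. Note that $r^2=A^4t^2\Lambda\omega_*$, $T\le\rho\sqrt n$ and $G\le r/\rho$.

For $1\le m\le n$ we claim that
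\begin{equation}\label{cal}
m^{-a\gamma}\Big(\frac T{\sqrt m}\Big)^{2-\gamma}\le\rho^2,\qquad
\Big(\frac{Hm^{1/2-a}U_m}{n\rho^2}\Big)^\gamma\le\frac{m\rho^2}{U_m^2}.
\end{equation}
The second inequality is equivalent to
\[
Hm^{1-a}\max\{1,\ n/(Hm)\}^{1/2+1/\gamma}\le n\rho.
\]
Here and in the first inequality, the logarithm of the left side is convex in $\log m$. It therefore suffices to check $m=1$ and $m=n$. At $m=1$, both follow from $\rho\ge(H/n)^{1/2-1/\gamma}$, which gives $T\ge(n/H)^{1/\gamma}$. At $m=n$, both follow from $\rho\ge Hn^{-a}$, which gives $T\ge n^{1/2-a}$.

\paragraph{Step 1: decomposition by time scale and size.}
We use dyadic finite-memory approximations, as in Wu and Wu (2016) and Zhang and Wu (2017). From now on $m$ ranges over the powers of two in $[1,n]$. There are at most $C\ell$ of them, and $\bar m$ denotes the largest.

The vector $\x_i^{(2m-1)}-\x_i^{(m-1)}$ is the conditional expectation of $\x_i-\x_i^{(m-1)}$ given $\varepsilon_{i-2m+2},\ldots,\varepsilon_i$. By Jensen's inequality, its coordinates have $\mathcal L^\gamma$ norm at most $m^{-a}$, and its maximum norm has $\mathcal L^\gamma$ norm at most $Hm^{-a}$. Its inner product with $u$ has second moment at most $u^T\Sigma u$.

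Write the matrix with these rows as $Z_m+R_m$. Here $Z_m$ keeps the entries of absolute value at most $T/\sqrt m$, and $R_m$ keeps the others. Let $V$ have rows $\x_i-\x_i^{(2\bar m-1)}$. The maximum norm of such a row has $\mathcal L^\gamma$ norm at most $Hn^{-a}\le\rho$. Then
\[
X=Z+\sum_mR_m+V,\qquad Z=\sum_mZ_m.
\]
Each entry of $V$ has second moment at most $\rho^2$. By the first part of \eqref{cal}, so does each entry of $R_m$. Minkowski's inequality now gives, for $u\in K$ and every $i$,
\begin{equation}\label{pop}
\E(Z_mu)_i^2\le4r^2,\qquad\E(Zu)_i^2\ge u^T\Sigma u-C\ell\rho r.
\end{equation}

\paragraph{Step 2: upper bounds on all time windows.}
Let $J$ be a set of indices that are congruent modulo $2m$. The rows of $Z_m$ indexed by $J$ are independent. Symmetrize, and apply Lemma \ref{L1} conditionally, with singleton blocks and with $P=Q$ equal to $Z_m$ on $J$ and zero elsewhere. Together with \eqref{pop}, this gives
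\[
\big\|[Z_m]_J^2\big\|_L\le4|J|r^2+CG\frac T{\sqrt m}\big\|[Z_m]_J^2\big\|_L^{1/2}.
\]
Hence $\|[Z_m]_J^2\|_L\le C(|J|r^2+G^2T^2/m)$. An interval $I$ is a union of at most $2m$ such sets, so $\|[Z_m]_I^2\|_L\le C(|I|r^2+G^2T^2)$.

Let $\Gamma\ge1$ be the smallest number such that
\begin{equation}\label{window}
[Z_m]_I\le\Gamma\big(r\sqrt{|I|}+GT\big)\qquad\text{for all $m$ and all intervals }I.
\end{equation}
There are at most $n^3\le e^{3L}$ pairs $(m,I)$, and therefore $\|\Gamma^2\|_L\le C$.

\paragraph{Step 3: the truncated quadratic form.}
With $Q_m=Z_m+2\sum_{m'<m}Z_{m'}$, we have
\[
|Zu|_2^2=\sum_m(Z_mu)^T(Q_mu).
\]
Let $\mathcal B_m$ be the partition of $\{1,\ldots,n\}$ into consecutive blocks of length $m$, the last possibly shorter. It has at most $2n/m$ blocks. Row $i$ of $Z_m$, $Q_m$ and $R_m$ depends only on $\varepsilon_{i-2m+2},\ldots,\varepsilon_i$. Taking every third block therefore splits $\mathcal B_m$ into three families, each consisting of independent blocks.

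The truncation, \eqref{window} and $GT\le r\sqrt n$ give
\begin{gather*}
\sqrt m\,|Z_m|_\infty\le T,\qquad[Z_m]\le\min\big(2\Gamma r\sqrt n,\ T\sqrt{n/m}\big),\\
[Q_m]\le C\ell\Gamma r\sqrt n,\qquad\max_{B\in\mathcal B_m}[Q_m]_B\le C\ell\Gamma(r\sqrt m+GT).
\end{gather*}
Pair $r\sqrt m$ with the second bound on $[Z_m]$, and $GT$ with the first. This shows that
\[
\sqrt m\,|Z_m|_\infty[Q_m]+[Z_m]\max_{B\in\mathcal B_m}[Q_m]_B\le C\ell G\Gamma^2Tr\sqrt n\le C\ell G\Gamma^2n\rho r,
\]
a bound free of $m$. Symmetrize within each family, apply Lemma \ref{L1} conditionally, and sum over the families and over $m$. We obtain
\[
\Big\|\sup_{u\in K}\big||Zu|_2^2-\E|Zu|_2^2\big|\Big\|_L\le C\ell^2G^2n\rho r\le Cnr^2/A.
\]
Now use \eqref{pop} and Markov's inequality with exponent $L$. Outside an event of probability $2(np)^{-2}$, we have $\Gamma\le C$ and
\begin{equation}\label{mainpart}
|Zu|_2^2\ge n\,u^T\Sigma u-Cnr^2/A\qquad\text{for all }u\in K.
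\end{equation}
When $\Gamma\le C$, \eqref{window} also gives
\begin{equation}\label{Zb}
[Z]\le C\ell r\sqrt n,\qquad[Z]_B\le C\ell(r/\rho)U_m\quad\text{for }B\in\mathcal B_m.
\end{equation}

\paragraph{Step 4: deleting blocks with extreme entries.}
For $B\in\mathcal B_m$, let $\xi_{m,B,j}$ be the Euclidean norm on $B$ of the $j$th column of $R_m$. Then
\[
\E\xi_{m,B,j}^2\le|B|\rho^2,\qquad\|\max_j\xi_{m,B,j}\|_\gamma\le Hm^{1/2-a},
\]
the latter by Minkowski's inequality in $\mathcal L^{\gamma/2}$. Put $k=At\ell^{3/2}$. Call $(m,B)$ \emph{bad} if $\max_j\xi_{m,B,j}>kn\rho^2/U_m$, and \emph{good} otherwise. By the second part of \eqref{cal}, $(m,B)$ is bad with probability at most $k^{-\gamma}m\rho^2/U_m^2$. Thus
\[
\E\sum_{(m,B)\text{ bad}}U_m^2\le C\ell n\rho^2k^{-\gamma}\le Ct^{-\gamma}n\rho^2/(A\ell)^2.
\]
Outside an event of probability $t^{-\gamma}$, the sum is at most $Cn\rho^2/(A\ell)^2$. Let $O$ be the union of all bad blocks. By \eqref{Zb},
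\begin{equation}\label{deleted}
[Z]_O^2\le Cnr^2/A^2.
\end{equation}

\paragraph{Step 5: the remaining large entries.}
Define
\[
\psi_{m,B,j}=\xi_{m,B,j}\min(\xi_{m,B,j},U_m)\,1\{(m,B)\text{ good}\}.
\]
These variables lie in $[0,kn\rho^2]$, and $\sum_{B\in\mathcal B_m}\E\psi_{m,B,j}\le n\rho^2$. Within each of the three families they are independent. Since $e^z\le1+2z$ on $[0,1]$, the sum over one family satisfies $\E\exp\{\sum_B\psi_{m,B,j}/(kn\rho^2)\}\le e^2$. By a union bound, outside an event of probability $(np)^{-2}$,
\[
\sum_{B\in\mathcal B_m}\psi_{m,B,j}\le CLkn\rho^2\qquad\text{for all }m\text{ and }j.
\]

Let $u\in K$. We use $|u|_1\le1$, then the Cauchy--Schwarz inequality over the blocks with $\xi_{m,B,j}\le U_m$, and \eqref{Zb} on the other blocks:
\begin{align*}
\Big|\sum_{i\notin O}(Zu)_i(R_mu)_i\Big|
&\le\max_j\sum_{B:\,(m,B)\text{ good}}|Zu|_B\,\xi_{m,B,j}\\
&\le\max_j\Big\{[Z]\Big(\sum_B\psi_{m,B,j}\Big)^{1/2}+C\ell\frac r\rho\sum_B\psi_{m,B,j}\Big\}
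\le C\ell Lk\,n\rho r.
\end{align*}
Next, $[V]^2\le\sum_i\max_jV_{ij}^2$, and this sum has $\mathcal L^{\gamma/2}$ norm at most $n\rho^2$. So $[V]\le t\rho\sqrt n$ outside an event of probability $t^{-\gamma}$, and then $[Z][V]\le C\ell t\,n\rho r$. Summing over $m$ and recalling that $r=A^2t\ell^5L\rho$, we get
\begin{equation}\label{cross}
\Big|\sum_{i\notin O}(Zu)_i(Xu-Zu)_i\Big|\le C\ell^2Lk\,n\rho r\le Cnr^2/A.
\end{equation}

\paragraph{Step 6: conclusion.}
The excluded events have total probability at most $2t^{-\gamma}+3(np)^{-2}$. Outside them, \eqref{mainpart}, \eqref{deleted} and \eqref{cross} give, for all $u\in K$,
\[
|Xu|_2^2\ge\sum_{i\notin O}\big\{(Zu)_i^2+2(Zu)_i(Xu-Zu)_i\big\}\ge n\,u^T\Sigma u-C'nr^2/A,
\]
where $C'\ge1$ is absolute. Take $A=C'/\eta$. Any $u\ne0$ belongs to $K$ after division by $\max(|u|_1,|\Sigma^{1/2}u|_2/r)$. Therefore
\[
u^T\hat\Sigma u\ge u^T\Sigma u-\eta\max(r^2|u|_1^2,\ u^T\Sigma u)\qquad\text{for all }u.
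\]
Since $\eta r^2=C'^4\eta^{-3}t^2\Lambda\omega_*$, the theorem follows.\qed

\section{Proofs of Proposition \ref{P1} and Theorems \ref{T2} and \ref{T3}}

For an integrable $F_i=f(\ldots,\varepsilon_{i-1},\varepsilon_i)$ and $k\ge0$, put
\[
d_kF_i=\E(F_i\mid\varepsilon_{i-k},\ldots,\varepsilon_i)-\E(F_i\mid\varepsilon_{i-k+1},\ldots,\varepsilon_i).
\]
Then $F_i-\E F_i=\sum_{k\ge0}d_kF_i$. Moreover, $d_kF_i=\E(F_i-F_i'\mid\varepsilon_{i-k},\ldots,\varepsilon_i)$, where $F_i'$ has $\varepsilon_{i-k}$ resampled. For fixed $i$, the $d_kF_i$ are martingale differences in $k$. For fixed $k$, they are martingale differences in decreasing $i$.

\begin{proof}[Proof of Proposition \ref{P1}]
We have $\x_0-\x_0^{(m)}=\sum_{k\ge m}d_k\x_0$, with $\|d_kx_{0j}\|_\gamma\le\delta_{k,j}$ and $\||d_k\x_0|_\infty\|_\gamma\le\delta_{k,\infty}$. The triangle inequality gives (i). Part (ii) follows from (R2) and $\sum_{k\ge m}(k+1)^{-2\vartheta}\le C_\vartheta(m+1)^{1-2\vartheta}$.
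\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Theorem \ref{T1}, for $\eta=1/2$, with Lemma \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants may now depend on $\gamma,q,\alpha_X,\alpha_e$. By H\"older's inequality, $\xi_i=\x_ie_i$ has $M_\xi\le2M_XM_e$ and $H_\xi\le2H_XM_e$. By (R3) and \eqref{lambda}, we have $\lambda\ge2|X^Te|_\infty/n$ outside an event of probability $C\{(\log p)^{-\tau}+p^{-1}\}$. By Lemma \ref{L2}, it remains to prove \eqref{rsc} with whichever term attains the minimum in $\omega$.

Take $t^2=\log p$ and $a_*=1/2-1/\gamma$. Proposition \ref{P1}(i) and Theorem \ref{T1} give the first term. If $\alpha_X\ge a_*$, the first term is at most twice the second, and we are done.

Let $\alpha_X<a_*$, and fix an integer $m\ge1$. The process $(\x_i^{(m)})$ satisfies Assumption \ref{A1} with $a=a_*$ and $M=H=H_Xm^{a_*-\alpha_X}$. Denote its sample and population matrices by $\hat\Sigma_m$ and $\Sigma_m$, and note that $\Sigma_m\preceq\Sigma$. By Theorem \ref{T1}, with the stated probability, this pair satisfies \eqref{rsc} with tolerance
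\begin{equation}\label{tol1}
Ct^2\Lambda H_X^2\,m^{2a_*-2\alpha_X}n^{-2a_*}.
\end{equation}

Let $W_i=\x_i\x_i^T-\x_i^{(m)}(\x_i^{(m)})^T$ and $R=n^{-1}\sum_i(W_i-\E W_i)$, so that
\[
\hat\Sigma=\hat\Sigma_m+(\Sigma-\Sigma_m)+R.
\]
For $k\ge m$, we have $d_kW_i=d_k(\x_i\x_i^T)$, and hence $\||d_kW_i|_\infty\|_{\gamma/2}\le2H_X\delta_{k,\infty}$. For $k<m$, put $v_i=\x_i-\x_i^{(m)}$. The matrices $W_i$ and $v_iv_i^T$ have the same conditional mean given the last $m$ innovations. Hence $d_kW_i=d_k(v_iv_i^T)$ and $\||d_kW_i|_\infty\|_{\gamma/2}\le4H_Xm^{-\alpha_X}\delta_{k,\infty}$.

These bounds sum over $k$ to at most $6H_X^2m^{-\alpha_X}$. Apply (R2) for each $k$, and then Markov's inequality. With probability at least $1-t^{-\gamma}$,
\begin{equation}\label{tol2}
|R|_\infty\le Ct^2H_X^2\,m^{-\alpha_X}\sqrt{L/n}.
\end{equation}
Thus \eqref{rsc} holds with the sum of \eqref{tol1} and \eqref{tol2}. For $m=\lceil n^{(2a_*-1/2)/(2a_*-\alpha_X)}\rceil$, both are at most $Ct^2\Lambda H_X^2n^{-b}$.
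\end{proof}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}

\begin{proof}[Proof of Theorem \ref{T4}]
Constants may depend on the fixed parameters. Put $\kappa=1/c_0$ and $\sigma=\|e_0\|_2\le c_0$, and fix $0<\eta\le1/6$. Let $\tilde e_i$ be $e_i^{(m)}$ clipped to $[-h,h]$. We can choose $m$ and $h$, depending on $\eta$ but not on $n$, so that $\|e_0-\tilde e_0\|_2\le\eta^2$.

The process $(\x_i,\tilde e_i)$ satisfies Assumption \ref{A1} with constants $C_\eta$ and $C_\eta D$. Apply Theorem \ref{T1} to it with $t=1/\eta$. Apply also Markov's inequality to $|e-\tilde e|_2^2$, and Chebyshev's inequality to the bounded $m$-dependent sequence $\tilde e_i^2$. With probability at least $1-3\eta^2-o(1)$, we get $|e-\tilde e|_2\le\eta\sqrt n$, $|e|_2\le(\sigma+3\eta)\sqrt n$, and
\[
n^{-1}|\tilde e-Xu|_2^2\ge(1-\eta)\|\tilde e_0-u^T\x_0\|_2^2-C_\eta\Lambda\omega_D(1+|u|_1)^2\qquad\text{for all }u.
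\]
The last term is $o(1)$ uniformly over $|u|_1\le1/\lambda$. Also $\|e_0-u^T\x_0\|_2^2=\sigma^2+u^T\Sigma u$. For such $u$ and large $n$, the triangle inequality therefore gives
\[
n^{-1/2}|e-Xu|_2\ge(1-\eta)(\sigma^2+u^T\Sigma u)^{1/2}-3\eta.
\]
Using $(x-y)_+^2\ge(1-\eta)x^2-y^2/\eta$ for $x,y\ge0$, we obtain
\begin{equation}\label{excess}
n^{-1}\big(|e-Xu|_2^2-|e|_2^2\big)\ge\tfrac\kappa2|u|_2^2-C\eta\qquad\text{whenever }|u|_1\le1/\lambda,
\end{equation}
with $C$ independent of $\eta$.

We finish with the usual localization by convexity (B\"uhlmann and van de Geer, 2011). Let $\Delta=\hat\beta-\beta$ and $u=\Delta/\max(1,\lambda|\Delta|_1)$. The objective at $\beta+u$ is at most its value at $\beta$. Combining this with \eqref{excess} and $|\beta+u|_1-|\beta|_1\ge|u|_1-2\sqrt s|u|_2$ gives
\[
\tfrac\kappa8|u|_2^2+\lambda|u|_1\le C\eta+8s\lambda^2/\kappa.
\]
For small $\eta$ and large $n$, the right side is below one. Then $u=\Delta$, so $|\Delta|_2^2\le C\eta+o(1)$. Since $\eta$ is arbitrary, the theorem follows.
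\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $d=\lceil D^\gamma+3n^2/\epsilon\rceil$. We first construct a centred process $(w_i,z_{i1},\ldots,z_{id})$ with three properties.
\begin{itemize}
\item[(a)] $\E w_i^2=1/s$, and $\E w_iz_{ik}=0$ for all $k$.
\item[(b)] Assumption \ref{A1} holds with constants $C$ and $CD$, where $C=C(\gamma,a,\epsilon)$.
\item[(c)] With probability at least $1-2\epsilon/3$, there is $c\in\mathbb R^d$ with at most $n$ nonzero entries and $|c|_1\le1/2$ such that $w_i=\sum_kc_kz_{ik}$ for $1\le i\le n$.
\end{itemize}
Let $\sigma_i$ be random signs and let $J_i$ be uniform on $\{1,\ldots,d\}$. All basic variables are independent. At least one of the two terms of $s\omega_D$ is at least $6/\epsilon$.

\emph{Case 1: $s(D/n)^{1-2/\gamma}\ge6/\epsilon$.} Put $\pi=s^{-\gamma/(\gamma-2)}$, so that $n\pi/D\le\epsilon/6$. Let $w_i=\pm\pi^{-1/\gamma}$ with probability $\pi/2$ each, and $w_i=0$ otherwise. Set
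\[
z_{ik}=D\sigma_iw_i1\{J_i=k\}.
\]
The rows are i.i.d., and (a) holds. Since $\|w_i\|_\gamma=1$, $\|z_{ik}\|_\gamma\le1$ and $\|\max_k|z_{ik}|\|_\gamma=D$, so does (b). The labels $J_1,\ldots,J_n$ are distinct with probability at least $1-\epsilon/3$. On that event take $c_{J_i}=\sigma_i/D$ whenever $w_i\ne0$, and let the other entries be zero. The number of nonzero $w_i$ exceeds $D/2$ with probability at most $2n\pi/D\le\epsilon/3$. This proves (c).

\emph{Case 2: $sD^2n^{-2a}\ge6/\epsilon$.} Let $w_i=\pm s^{-1/2}$ with equal probabilities. Mark each time independently with probability $\epsilon/(3n)$, and let $\nu(i)$ be the last marked time not after $i$. Set
\[
z_{ik}=Dn^{-a}\sqrt s\,w_i\,\sigma_{\nu(i)}1\{J_{\nu(i)}=k\}.
\]
Property (a) is immediate. We have $z_i^{(m)}=z_i$ if one of the last $m$ times is marked, and $z_i^{(m)}=0$ otherwise. Therefore
\[
\||z_i-z_i^{(m)}|_\infty\|_\gamma=Dn^{-a}\{1-\epsilon/(3n)\}^{m/\gamma}\le CD(m+1)^{-a}.
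\]
A single coordinate gains the factor $d^{-1/\gamma}\le1/D$, which proves (b). With probability at least $1-\epsilon/3$, none of the times $2,\ldots,n$ is marked. Then (c) holds with a single coefficient, of absolute value $n^a/(D\sqrt s)\le1/2$.

\emph{The design.} Let $\zeta_{ij}$ be i.i.d.\ uniform on $[-\sqrt3,\sqrt3]$. Let $N=C'n+1$ for a large integer $C'=C'(\epsilon)$, and let $p=s+dN$. Split the last $dN$ coordinates into $d$ groups of size $N$, and define
\[
x_{ij}=\zeta_{ij}-\frac1s\sum_{l\le s}\zeta_{il}+w_i\quad(j\le s),\qquad
x_{ij}=\zeta_{ij}+z_{ik}\quad(j\text{ in group }k).
\]
Assumption \ref{A1} follows from (b). The $\zeta$ terms contribute $|u|_2^2-(\sum_{j\le s}u_j)^2/s$ to $u^T\Sigma u$. By (a), the other terms contribute at least $(\sum_{j\le s}u_j)^2/s$. Hence $\lambda_{\min}(\Sigma)\ge1$.

The average of the first $s$ columns of $X$ is $w=(w_1,\ldots,w_n)^T$. In particular $X\beta=\sqrt s\,w$, which in Case 1 vanishes with probability at least $1-n\pi$.

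Condition on $(w,z)$, on the event in (c). By (R4) and Hoeffding's inequality, with probability at least $1-ne^{-C'n/8}\ge1-\epsilon/3$, the $\zeta$ columns of every group with $c_k\ne0$ have the origin in their convex hull. Each corresponding vector $(z_{ik})_{i\le n}$ is then a convex combination of columns of $X$. So, with probability at least $1-\epsilon$, we have $w=Xv$ for some $v$ with $|v|_1\le1/2$.

On this event, let $\hat\beta$ be any Lasso solution and put $\hat g=X^T(Y-X\hat\beta)/(n\lambda)$. The optimality conditions give $|\hat g|_\infty\le1$, and $\hat g_j=1$ whenever $\hat\beta_j>0$. Moreover,
\[
\frac1s\sum_{j\le s}\hat g_j=\frac{w^T(Y-X\hat\beta)}{n\lambda}=v^T\hat g\le\frac12.
\]
Thus $\hat\beta_j\le0$ for at least $s/4$ of the indices $j\le s$, and $|\hat\beta-\beta|_2^2\ge1/4$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
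\item Adamek, R., Smeekes, S. and Wilms, I. (2023). Lasso inference for high-dimensional time series. \emph{J. Econometrics} 235.
\item Babii, A., Ghysels, E. and Striaukas, J. (2022). Machine learning time series regressions with an application to nowcasting. \emph{J. Bus. Econom. Statist.} 40.
\item Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. \emph{Ann. Statist.} 43.
\item Bickel, P., Ritov, Y. and Tsybakov, A. (2009). Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item B\"uhlmann, P. and van de Geer, S. (2011). \emph{Statistics for High-Dimensional Data}. Springer.
\item Fu, S., Xu, H., Zhang, Q. and Tao, D. (2026). Restricted eigenvalues beyond Gaussian width: threshold occupancy under heavy tails. arXiv:2609.03504.
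\item Han, Y. and Tsay, R. S. (2017). High-dimensional linear regression for dependent data with applications to nowcasting. arXiv:1706.07899.
\item Lecu\'e, G. and Mendelson, S. (2017). Sparse recovery under weak moment assumptions. \emph{J. Eur. Math. Soc.} 19.
\item Masini, R., Medeiros, M. and Mendes, E. (2022). Regularized estimation of high-dimensional vector autoregressions with weakly dependent innovations. \emph{J. Time Series Anal.} 43.
\item Negahban, S., Ravikumar, P., Wainwright, M. and Yu, B. (2012). A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers. \emph{Statist. Sci.} 27.
\item Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166. See also arXiv:1312.2903.
\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22.
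\item Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61.
\item Rudelson, M. and Zhou, S. (2013). Reconstruction from anisotropic random measurements. \emph{IEEE Trans. Inform. Theory} 59.
\item Wendel, J. G. (1962). A problem in geometric probability. \emph{Math. Scand.} 11.
\item Wong, K. C., Li, Z. and Tewari, A. (2020). Lasso guarantees for $\beta$-mixing heavy-tailed time series. \emph{Ann. Statist.} 48.
\item Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102.
\item Wu, W. B. and Wu, Y. N. (2016). Performance bounds for parameter estimates of high-dimensional linear models with correlated errors. \emph{Electron. J. Stat.} 10.
\item Xu, H., Wang, D., Zhao, Z. and Yu, Y. (2024). Change-point inference in high-dimensional regression models under temporal dependence. \emph{Ann. Statist.} 52.
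\item Zhang, D. and Wu, W. B. (2017). Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45.
\end{list}

\end{document}
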